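\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\bu}{\mathbf u}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Spherical means in annular regions\\ on step two groups and support theorems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
On an arbitrary step two nilpotent Lie group, we characterize the continuous functions on an annular region whose horizontal spherical means vanish over the spheres enclosing the inner ball. No growth condition is imposed. On the Heisenberg group the spherical harmonic coefficients are given by a closed formula in holomorphic functions of $t+i|z|^2/4$, which solves a problem of Rawat and Srivastava. We also determine the null space of the twisted spherical means for every skew-symmetric matrix, and prove three sharp support theorems.
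\end{abstract}

\section{Introduction and the main results}

Let $d\ge2$ and let $\mu_s$ be the rotation invariant probability measure on the sphere of radius $s$ about $0$ in $\R^d$. A real skew-symmetric $d\times d$ matrix $A$ defines the twisted spherical means
\begin{equation}\label{tsm}
f\times_A\mu_s(x)=\int_{|w|=s}f(x-w)\,e^{\frac i2\langle Ax,w\rangle}\,d\mu_s(w).
\end{equation}
For $A=0$ these are the Euclidean means. The usual twisted means on $\C^n$ correspond to $Az=-iz$, for which $\langle Az,w\rangle=\mathrm{Im}(z\cdot\bar w)$.

The means (\ref{tsm}) come from step two groups. Given real skew-symmetric matrices $A_1,\dots,A_m$, put $A(\eta)=\sum\eta_aA_a$ and $[x,y]=(\langle A_ax,y\rangle)_{a=1}^m$. Let $G$ be $\R^d\times\R^m$ with the product
\[(x,t)(y,t')=(x+y,\ t+t'+\tfrac12[x,y]).\]
Every simply connected step two nilpotent Lie group has this form. The Heisenberg group $\Hn$ is the case $\R^d=\C^n$, $m=1$, $A_1z=-iz$. The group is of $H$-type if $A(\eta)^2=-|\eta|^2I$, and is a M\'etivier group if $A(\eta)$ is invertible for all $\eta\ne0$. The spherical means on $G$ are
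\begin{equation}\label{gsm}
F*\mu_s(x,t)=\int_{|w|=s}F\big((x,t)(-w,0)\big)\,d\mu_s(w).
\end{equation}
If $F(x,t)=e^{-i\eta\cdot t}f(x)$, then $F*\mu_s(x,t)=e^{-i\eta\cdot t}f\times_{A(\eta)}\mu_s(x)$.

For $0\le r<R\le\infty$ let $Ann(r,R)=\{x:r<|x|<R\}$. The sphere with centre $x$ and radius $s$ lies in this annulus and encloses the inner ball exactly when
\begin{equation}\label{adm}
r+|x|<s<R-|x|.
\end{equation}
We write $Z_A(r,R)$ for the space of continuous $f$ on $Ann(r,R)$ such that (\ref{tsm}) vanishes whenever (\ref{adm}) holds. Likewise, $Z_G(r,R)$ is the space of continuous $F$ on $Ann(r,R)\times\R^m$ such that (\ref{gsm}) vanishes for all $t$ whenever (\ref{adm}) holds.

The space $Z_0(r,R)$ was found by Globevnik \cite{Gl} in the plane and by Epstein and Kleiner \cite{EK} in all dimensions. See \cite{Ng} for another proof, and \cite{RS2,VV} for two-point homogeneous spaces. Rawat and Srivastava \cite{RS} described $Z_A(r,R)$ for $Az=-iz$. This covers the functions $e^{i\eta t}f(z)$ on $\Hn$, and they left the description of $Z_{\Hn}(r,R)$ as an open problem. Dalai, Ghosh and Srivastava \cite{DGS} extended the results on twisted means to $H$-type groups. For M\'etivier groups, where $A^2$ need not be scalar, they obtained necessary conditions for a modified class of functions. In this paper we treat every $G$ and every $A$.

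Throughout, $\rho=|x|$ and $u=\rho^2/4$. The moments of $F$ are the symmetric tensors
\[
M_k(u,t)=\rho^{d-2}\int_{S^{d-1}}F(\rho\omega,t)\,(\rho\omega)^{\otimes k}\,d\omega,\qquad k=0,1,2,\dots,
\]
defined on $\Omega(r,R)=(r^2/4,R^2/4)\times\R^m$. Consider the $d\times d$ matrix of constant coefficient operators
\[D=\partial_uI-A(\partial_t),\]
and let $D^{\otimes k}$ act by $D$ on each index of a $k$-tensor, with $D^{\otimes0}=1$. Our main result is the following.

\begin{theorem}\label{main}
For a continuous function $F$ on $Ann(r,R)\times\R^m$, the following are equivalent.
\begin{enumerate}
\item[(a)] $F\in Z_G(r,R)$.
\item[(b)] $F*\mu_s(x,t)=0$ for all $t$ and all $(x,s)$ in some neighbourhood of $\{0\}\times(r,R)$.
\item[(c)] $D^{\otimes k}M_k=0$ in the sense of distributions on $\Omega(r,R)$, for every $k\ge0$.
\end{enumerate}
\end{theorem}

We solve the system (c) explicitly on $\Hn$ and for all twisted means. Let $H_{p,q}$ be the space of harmonic polynomials on $\C^n$ that are homogeneous of degree $p$ in $z$ and of degree $q$ in $\bar z$. Choose a basis $\{P_j^{p,q}\}$ of $H_{p,q}$ that is orthonormal on the unit sphere. As in \cite{RS}, the spherical harmonic coefficients of $F$ are defined by
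\[F(z,t)\sim\sum_{p,q,j}\tilde a_j^{p,q}(|z|,t)\,P_j^{p,q}(z).\]

\begin{theorem}\label{heis}
A continuous function $F$ on $Ann(r,R)\times\R$ belongs to $Z_{\Hn}(r,R)$ if and only if each of its coefficients has the form
\[
\tilde a_j^{p,q}(\rho,t)=\sum_{\nu=1}^p\frac{h_\nu(t+i\rho^2/4)}{\rho^{2(n+p+q-\nu)}}
+\sum_{\nu=1}^q\frac{\overline{h^*_\nu(t+i\rho^2/4)}}{\rho^{2(n+p+q-\nu)}},
\]
with $h_\nu,h_\nu^*$ holomorphic in the strip $r^2/4<\mathrm{Im}\,\zeta<R^2/4$. Empty sums are zero.
\end{theorem}

The coefficients in \cite[Theorem 1.1]{RS} are those for which the $h_\nu$ are multiples of $e^{-i\zeta}$ and the $h_\nu^*$ are multiples of $e^{i\zeta}$.

Now let $A$ be arbitrary. Decompose $\R^d=V_1\oplus\dots\oplus V_l$ into the eigenspaces of $-A^2$, with eigenvalues $\lambda_j^2$, where the numbers $\lambda_j\ge0$ are distinct. Let $d_j=\dim V_j$, and let $x_j$ be the component of $x$ in $V_j$. If $\lambda_j>0$, identify $V_j$ isometrically with $\C^{d_j/2}$ so that $Az=-i\lambda_jz$. A \emph{product harmonic} is a polynomial
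\[P(x)=P_1(x_1)\cdots P_l(x_l),\]
where $P_j\in H_{p_j,q_j}$ if $\lambda_j>0$. If $\lambda_j=0$, then $P_j$ is a homogeneous harmonic polynomial of degree $p_j$ and we set $q_j=0$.

Put $\rho_j=|x_j|$, $u_j=\rho_j^2/4$ and $\bu=(u_1,\dots,u_l)$, so that $u=u_1+\dots+u_l$. Let
\begin{gather*}
\Sigma(r,R)=\{\bu\in\R^l:r^2/4<u<R^2/4\},\\
K_b=\{\bu\in[0,\infty)^l:u\le b^2/4\}.
\end{gather*}
When all $u_j>0$, the coefficient of $f$ with respect to $P$ is
\[
g_P(\bu)=\prod_j\rho_j^{d_j-2}\int(f\bar P)(\rho_1\omega_1,\dots,\rho_l\omega_l)\,d\omega_1\cdots d\omega_l ,
\]
where $\omega_j$ runs over the unit sphere of $V_j$. We set $g_P=0$ on the rest of $\Sigma(r,R)$. This is a locally integrable function. With $\partial_j=\partial/\partial u_j$, let
\[
L_j=(\partial_j-\lambda_j)^{p_j}(\partial_j+\lambda_j)^{q_j},\qquad L_P=L_1\cdots L_l .
\]
Let $E_j$ be the fundamental solution of $L_j$ supported in $[0,\infty)$. It is $\delta$ if $L_j=1$, and otherwise it is an exponential polynomial on $(0,\infty)$. Put $E_P=E_1\otimes\dots\otimes E_l$.

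\begin{theorem}\label{tw}
For a continuous function $f$ on $Ann(r,R)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $f\in Z_A(r,R)$.
\item[(b)] $L_Pg_P=0$ in the sense of distributions on $\Sigma(r,R)$, for every product harmonic $P$.
\item[(c)] For every $P$ and every $b\in(r,R)$ there is a distribution $T$ supported in $K_b$ such that $g_P=E_P*T$ on $\Sigma(b,R)$.
\end{enumerate}
\end{theorem}

For $l=1$, condition (b) is an ordinary differential equation, and we recover the theorems of \cite{EK} and \cite{RS}. For $l\ge2$ the answer is of a different kind. For example, the choice $P=1$ shows that $f$ has mean zero over every \emph{product} of spheres $\{|x_j|=\rho_j\text{ for all }j\}$ in the annulus. It was asked in \cite[Section 3.1]{DGS} whether functions $e^{c|x|^2}|x|^{-N}P(x)$ belong to $Z_A(r,\infty)$ for suitable $c$ and $N$, as they do on the Heisenberg group. For $l\ge 2$ they never do.

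\begin{corollary}\label{rigid}
If $A^2$ is not scalar, then $Z_A(r,R)$ contains no nonzero real analytic function, and no nonzero function with a finite spherical harmonic expansion.
\end{corollary}

The space itself is nonzero when $r>0$; see (\ref{ex}) below. From these characterizations we deduce the following support theorems. In the first, decay is required only in one tube around each $V_j$.

\begin{theorem}\label{s1}
Let $f$ be continuous on $\R^d$ and let $a>r$. Suppose that for every $j$ and every $N\ge0$ the function $|x_j|^Ne^{\lambda_j|x_j|^2/4}f(x)$ is bounded on $\{x:|x-x_j|\le a\}$. Then $f$ vanishes for $|x|>r$ if and only if $f\times_A\mu_s(x)=0$ whenever $s>r+|x|$.

If $r>0$, the hypothesis cannot be reduced to finitely many $N$ for any $j$ with $d_j\ge2$.
\end{theorem}

The second concerns the two-sided problem. Note that $\mu_s\times_Af=f\times_{-A}\mu_s$.

\begin{theorem}\label{s2}
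Let $0<r<R\le\infty$. Then $Z_A(r,R)\cap Z_{-A}(r,R)=\{0\}$ if and only if $A$ is invertible and all its eigenvalues are simple.
\end{theorem}

\begin{theorem}\label{s3}
Let $\theta\ge0$ be nondecreasing on $[0,\infty)$, with $\int_1^\infty\theta(s)s^{-2}ds=\infty$. Let $F$ be continuous on $G$ and suppose that
\begin{equation}\label{dec}
\sup_x\,(1+|x|)^N\int_{\R^m}|F(x,t)|\,e^{\theta(|t|)}dt<\infty\qquad(N=0,1,\dots).
\end{equation}
Then $F$ vanishes for $|x|>r$ if and only if $F*\mu_s(x,t)=0$ whenever $s>r+|x|$.

If $\int_1^\infty\theta(s)s^{-2}ds<\infty$ and $r>0$, this is false on $\Hn$.
\end{theorem}

\section{Preliminaries}

The proofs in \cite{EK,RS} begin by projecting onto spherical harmonics, and the proof in \cite{Ng} uses the Darboux equation as well. By Corollary \ref{rigid}, these projections need not preserve our spaces. We work with test functions instead. Put
\[v(y,t)=(|y|^2/4,\,t),\qquad \ell_x(y)=\tfrac12\big(\langle x,y\rangle,[x,y]\big)\in\R^{1+m},\]
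and write $\partial=(\partial_u,\partial_t)$. Pairings of tensors are bilinear.

\begin{lemma}\label{test}
Let $F$ be continuous on $Ann(r,R)\times\R^m$.
\begin{enumerate}
\item[(i)] Fix $x$, and let $\phi$ be a test function supported in the set of points $((s^2-|x|^2)/4,t)$ for which $s$ satisfies (\ref{adm}). Then
\begin{align*}
I(x,\phi)&:=\iint F(y,t)\,\phi\big(v(y,t)-\ell_x(y)\big)\,dy\,dt\\
&=|S^{d-1}|\iint F*\mu_s(x,t)\,\phi\Big(\frac{s^2-|x|^2}4,t\Big)s^{d-1}ds\,dt.
\end{align*}
\item[(ii)] For $x\in\R^d$ and $\phi\in C_c^\infty(\Omega(r,R))$,
\[
\iint F(y,t)\,\big((\ell_x(y)\cdot\partial)^k\phi\big)(v(y,t))\,dy\,dt
=2\big(-\tfrac12\big)^k\,\langle x^{\otimes k},D^{\otimes k}M_k\rangle(\phi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use $|y|^2-2\langle x,y\rangle=|y-x|^2-|x|^2$, replace $t$ by $t+\frac12[x,y]$, and take polar coordinates in $w=x-y$. For (ii), the skew-symmetry of the $A_a$ gives $\ell_x(y)\cdot\partial=\frac12\langle x,Dy\rangle$. Now use $dy=2\rho^{d-2}du\,d\omega$ and the definition of distributional derivatives.
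\end{proof}

The next lemma replaces Taylor's formula, which need not converge for a test function. The use of Chebyshev polynomials is in the spirit of Cormack's treatment of the Radon transform \cite{C}.

\begin{lemma}\label{approx}
Let $\ell:\R^d\to\R^N$ be linear, let $B\subset\R^d$ be a closed ball centred at $0$, and let $\phi\in C_c^\infty(\R^N)$. Then $\phi(v-\ell(y))$ is the uniform limit, for $(v,y)\in\R^N\times B$, of finite sums
\[\sum_j\big((\ell(y)\cdot\partial)^j\phi_j\big)(v),\]
where the $\phi_j$ are smooth and supported in $\supp\phi+\ell(B)$.
\end{lemma}

\begin{proof}
After rescaling, $B$ is the unit ball. With $\xi=\ell^T\sigma$ we have
\begin{equation}\label{fi}
\phi(v-\ell(y))=(2\pi)^{-N}\int\hat\phi(\sigma)\,e^{i\sigma\cdot v}e^{-i\langle\xi,y\rangle}d\sigma .
\end{equation}
For $|y|\le1$, the Fourier cosine series of $\vartheta\mapsto e^{-i|\xi|\cos\vartheta}$ gives
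\begin{equation}\label{ja}
e^{-i\langle\xi,y\rangle}=J_0(|\xi|)+2\sum_{k\ge1}(-i)^kJ_k(|\xi|)\,T_k\big(\langle\xi,y\rangle/|\xi|\big),
\end{equation}
where $J_k$ is the Bessel function and $T_k$ is the Chebyshev polynomial. Here $|T_k|\le1$, and two integrations by parts in Bessel's integral give $|J_k(a)|\le(a+a^2)/k^2$ for $a\ge0$. Since $\hat\phi$ decreases rapidly, inserting the partial sums of (\ref{ja}) in (\ref{fi}) gives a uniformly convergent sequence.

The $k$th term of (\ref{ja}) is a linear combination of the functions
\[
\langle\xi,y\rangle^j\,e_{kj}(\xi),\qquad e_{kj}(\xi)=|\xi|^{k-j}\,\frac{J_k(|\xi|)}{|\xi|^k},
\]
with $0\le j\le k$ and $k-j$ even. The function $a^{-k}J_k(a)$ is even, entire and $O(e^{|\mathrm{Im}\,a|})$. Also $|\mathrm{Im}\sqrt{\xi\cdot\xi}|\le|\mathrm{Im}\,\xi|$ for $\xi\in\C^d$. So $e_{kj}$ extends to an entire function bounded by $C(1+|\xi|)^ke^{|\mathrm{Im}\,\xi|}$. By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Ho}, it is the Fourier transform of a distribution supported in $B$. The image $\nu_{kj}$ of this distribution under $\ell$ is supported in $\ell(B)$ and has Fourier transform $e_{kj}(\ell^T\sigma)$. As $\langle\xi,y\rangle=\sigma\cdot\ell(y)$, the corresponding contribution to (\ref{fi}) is $(-i\,\ell(y)\cdot\partial)^j(\phi*\nu_{kj})(v)$.
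\end{proof}

For a polynomial $S$ in $\partial_u$, let $S^{(b)}$ be its $b$th formal derivative. Leibniz' rule takes the forms
\begin{equation}\label{leib}
\begin{split}
S(u^ag)&=\sum_{b\le a}\binom ab u^{a-b}S^{(b)}g,\\
u^aSg&=\sum_{b\le a}(-1)^b\binom ab S^{(b)}(u^{a-b}g).
\end{split}
\end{equation}

\begin{lemma}\label{div}
Let $L=\prod_{\nu=1}^k(\partial_u-c_\nu)$ and $C=\partial_u^2-c$, where $c_\nu^2=c$ for all $\nu$. Here $c$ and the $c_\nu$ are numbers, or commuting constant coefficient matrix operators in variables other than $u$. Then:
\begin{enumerate}
\item[(i)] $C^bL^{(b)}$ is a multiple of $L$ by a constant coefficient operator;
\item[(ii)] $C^aL\circ u^a=W\circ L$ for some differential operator $W$ with polynomial coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
Each term of $L^{(b)}$ is $L$ with $b$ factors removed, and each removed factor divides $C$. This gives (i). For $e\le b\le a$, the operator $(C^a)^{(b-e)}$ is a multiple of $C^e$. So by (i) and the product rule, $(C^aL)^{(b)}$ is a multiple of $L$. Now (ii) follows from (\ref{leib}).
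\end{proof}

We shall use condition (c) of Theorem \ref{main} in a scalar form. For a homogeneous polynomial $Q$, define $M_Q$ like $M_k$, with $Q(\rho\omega)$ in place of $(\rho\omega)^{\otimes k}$. If $Q(Dy)=\sum_\gamma S_\gamma(\partial)\,y^\gamma$, then pairing (c) with the symmetric tensor of $Q$ gives
\begin{equation}\label{scal}
\sum_\gamma S_\gamma(\partial)\,M_{y^\gamma}=0.
\end{equation}
Thus (c) holds if and only if (\ref{scal}) holds for a family of homogeneous $Q$ that spans all polynomials. When $Q(Dy)=S(\partial)Q(y)$, equation (\ref{scal}) reads $S(\partial)M_Q=0$.

Every polynomial on $\C^n$ is a sum of terms $|z|^{2a}\bar P$ with $P\in H_{p,q}$ (see \cite[Chapter 12]{Ru}), and similarly on a real space with ordinary harmonics. Hence the polynomials
\begin{equation}\label{span}
Q=\bar P(x)\prod_j\big(|x_j|^2/4\big)^{\alpha_j},\qquad P\text{ a product harmonic},
\end{equation}
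form a spanning family on $\R^d$. In particular, a continuous $f$ vanishes on an annulus if all its $g_P$ do.

\section{The proofs}

We begin with the necessity in Theorem \ref{main}, where the means are differentiated at the centre, as in \cite{RS}. Clearly (a) implies (b).

\begin{proof}[Proof that (b) implies (c) in Theorem \ref{main}]
Let $\phi\in C_c^\infty(\Omega(r,R))$ and $x\in\R^d$. By Lemma \ref{test}(i), $I(\epsilon x,\phi)=0$ for all small $|\epsilon|$. Differentiate $k$ times at $\epsilon=0$. Lemma \ref{test}(ii) gives $\langle x^{\otimes k},D^{\otimes k}M_k\rangle(\phi)=0$. Since $D^{\otimes k}M_k$ is symmetric and $x$ is arbitrary, (c) follows.
\end{proof}

For the sufficiency we must pass from vanishing of infinite order at $x=0$ to vanishing on the whole region (\ref{adm}). For Euclidean means Nguyen \cite{Ng} does this with the Darboux equation, and a general local result of this type is due to Boman \cite{Bo}. We first reach a slightly smaller region.

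\begin{lemma}\label{step}
If $F$ satisfies (c) of Theorem \ref{main}, then $F*\mu_s(x,t)=0$ whenever
\[\sqrt{r^2+4|x|^2}+|x|<s<R-|x|.\]
\end{lemma}

\begin{proof}
Fix such $x,s$ and any $t_0$. The left inequality gives $s^2-|x|^2-2|x|(s+|x|)>r^2$. Hence, for $b\in(s+|x|,R)$ close enough to $s+|x|$,
\[
r^2<s^2-|x|^2-2b|x|\le s^2-|x|^2+2b|x|<b^2 .
\]
Let $B=\{|y|\le b\}$. The first coordinate of $\ell_x(y)$ has modulus at most $b|x|/2$ on $B$. So if $\phi$ is supported close enough to $((s^2-|x|^2)/4,t_0)$, then $K=\supp\phi+\ell_x(B)$ is a compact subset of $\Omega(r,b)$. Moreover, $\phi(v(y,t)-\ell_x(y))$ vanishes for $y\notin B$, because $s+|x|<b$.

By Lemma \ref{approx}, this function of $(y,t)$ is a uniform limit of finite sums $\sum_j((\ell_x(y)\cdot\partial)^j\phi_j)(v(y,t))$, all supported in the compact subset $v^{-1}(K)$ of $Ann(r,b)\times\R^m$. By Lemma \ref{test}(ii) and (c), the integral of $F$ against each sum is zero. Thus $I(x,\phi)=0$ for all such $\phi$. Lemma \ref{test}(i) and continuity give $F*\mu_s(x,t_0)=0$.
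\end{proof}

The loss in Lemma \ref{step} is quadratic in $|x|$, so it can be removed by taking many short steps.

\begin{proof}[Proof that (c) implies (a) in Theorem \ref{main}]
Let $x,s$ satisfy (\ref{adm}). Increasing $r$ slightly, we may assume $r>0$. For $a\in\R^d$ put $F_a(y,t)=F((a,0)(y,t))$. Then
\[F_a*\mu_{s'}(y,t)=F*\mu_{s'}\big((a,0)(y,t)\big).\]
Suppose $F$ satisfies (c) on $Ann(r',R')$, where $r'\ge r$. We have $\sqrt{r'^2+4|a|^2}\le r'+2|a|^2/r$, and the region in Lemma \ref{step} is open. So $F_a$ satisfies (b), and therefore (c), on
\[Ann\big(r'+|a|+2|a|^2/r,\ R'-|a|\big),\]
provided this annulus is nonempty.

Take $a=x/N$, with $N$ so large that $r+|x|+2|x|^2/(Nr)<s$, and apply this $N$ times. Since $(a,0)^N=(x,0)$, the function $F_x$ satisfies (c) on an annulus containing the sphere of radius $s$ about $0$. The case $k=0$ of (c) gives $F*\mu_s(x,t)=F_x*\mu_s(0,t)=0$.
\end{proof}

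\begin{proof}[Proof of Theorem \ref{heis}]
Since $A_1z=-iz$, the substitution $y\mapsto Dy$ multiplies each coordinate $z_j$ by $\partial_u+i\partial_t$ and each $\bar z_j$ by $\partial_u-i\partial_t$. Take $Q=|z|^{2a}\bar P$ with $P=P_j^{p,q}$. Then $M_Q=(4u)^ag$, where
\[g=\rho^{2(n+p+q-1)}\,\tilde a_j^{p,q},\]
and (\ref{scal}) becomes
\[
(\partial_u^2+\partial_t^2)^a(\partial_u-i\partial_t)^p(\partial_u+i\partial_t)^q(u^ag)=0.
\]
By Lemma \ref{div}(ii), these equations all follow from the one with $a=0$. Put $\zeta=t+iu$. Then Theorem \ref{main} says that $F\in Z_{\Hn}(r,R)$ if and only if
\begin{equation}\label{poly}
\partial_{\bar\zeta}^{\,p}\,\partial_\zeta^{\,q}\,g=0
\end{equation}
in the strip, for all $p,q,j$.

Equation (\ref{poly}) is elliptic, so its solutions are smooth. The solutions of $\partial_{\bar\zeta}^p\varphi=0$ are the sums $\sum_{\nu<p}\bar\zeta^\nu\varphi_\nu(\zeta)$ with $\varphi_\nu$ holomorphic. Apply this to $\varphi=\partial_\zeta^qg$, and let $\Phi_\nu$ be a $q$-fold primitive of $\varphi_\nu$ in the strip. Then $\partial_\zeta^q$ annihilates $g-\sum\bar\zeta^\nu\Phi_\nu$. Hence
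\[
g=\sum_{\nu<p}\bar\zeta^\nu\Phi_\nu(\zeta)+\sum_{\nu<q}\zeta^\nu\,\overline{\Psi_\nu(\zeta)}
\]
with $\Psi_\nu$ holomorphic. Conversely, every such $g$ solves (\ref{poly}). Using $\zeta-\bar\zeta=i\rho^2/2$, we may replace the powers $\bar\zeta^\nu$ and $\zeta^\nu$ by $\rho^{2\nu}$, with new holomorphic coefficients. This is the stated formula.
\end{proof}

We turn to Theorem \ref{tw}. Let $h$ be a distribution on $\Sigma(r,R)$ supported in $[0,\infty)^l$. Define $h^\flat$ on the interval $(r^2/4,R^2/4)$ by $h^\flat(\phi)=h(\phi(u_1+\dots+u_l))$. Then
\[(\partial_jh)^\flat=\partial_uh^\flat,\qquad \sum_j(u_jh)^\flat=u\,h^\flat .\]
Write $C_j=\partial_j^2-\lambda_j^2$ and $C^\alpha=\prod_jC_j^{\alpha_j}$. The next lemma is where we use that the $\lambda_j$ are distinct.

\begin{lemma}\label{sep}
If $\big(C^\alpha(\bu^\alpha h)\big)^\flat=0$ for every multi-index $\alpha$, then $h=0$.
\end{lemma}

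\begin{proof}
Put $h_\alpha=(\bu^\alpha h)^\flat$. The hypothesis is $\prod_j(\partial_u^2-\lambda_j^2)^{\alpha_j}h_\alpha=0$. Let $W_j$ be the span of the functions $u^ae^{\pm\lambda_ju}$, $a\ge0$. The sum of the $W_j$ is direct. So $h_\alpha=\sum_jh_\alpha^j$ with unique $h_\alpha^j\in W_j$, and $h_\alpha^j=0$ if $\alpha_j=0$.

We prove $h_\alpha=0$ by induction on $|\alpha|$, starting from $h_0=0$. Suppose $h_\beta=0$ for $|\beta|=N$. Then $\sum_ih_{\beta+e_i}=u\,h_\beta=0$, where the $e_i$ are the unit multi-indices. Hence, if $|\alpha|=N+1$ and $\alpha_j\ge1$,
\[h_\alpha^j=-\sum_{i\ne j}h^j_{\alpha-e_j+e_i}.\]
For fixed $j$, a second induction on $\alpha_j$ gives $h_\alpha^j=0$ for all $|\alpha|=N+1$. This completes the first induction.

For every test function $\phi$ on the interval, the compactly supported distribution $\phi(u)h$ therefore annihilates all polynomials. So it is zero, and $h=0$.
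\end{proof}

\begin{proof}[Proof of Theorem \ref{tw}]
Apply Theorem \ref{main} with $m=1$, $A_1=A$ and $F=e^{-it}f$. Then $D$ acts as $\partial_u+iA$. It multiplies the complex coordinates on $V_j$ by $\partial_u+\lambda_j$, their conjugates by $\partial_u-\lambda_j$, and the coordinates on $\ker A$ by $\partial_u$. For $Q$ as in (\ref{span}), polar coordinates in each $V_j$ give $M_Q=2^{l-1}e^{-it}(\bu^\alpha g_P)^\flat$. So by (\ref{scal}), $f\in Z_A(r,R)$ if and only if
\begin{equation}\label{sys}
\big(C^\alpha L_P(\bu^\alpha g_P)\big)^\flat=0\qquad\text{for all }P\text{ and }\alpha.
\end{equation}

Assume (\ref{sys}) and let $h=L_Pg_P$. The second formula in (\ref{leib}), used in each variable, gives
\[
C^\alpha(\bu^\alpha h)=\sum_{\beta\le\alpha}(-1)^{|\beta|}\binom\alpha\beta\,C^\beta L_P^{(\beta)}\,C^{\alpha-\beta}(\bu^{\alpha-\beta}g_P).
\]
By Lemma \ref{div}(i), $C^\beta L_P^{(\beta)}$ is a constant coefficient multiple of $L_P$. So (\ref{sys}) gives $(C^\alpha(\bu^\alpha h))^\flat=0$, and $h=0$ by Lemma \ref{sep}. Conversely, if $L_Pg_P=0$, then Lemma \ref{div}(ii) in each variable gives $C^\alpha L_P(\bu^\alpha g_P)=0$, and (\ref{sys}) follows. Thus (a) and (b) are equivalent.

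Clearly (c) implies (b). Assume (b), and choose a smooth function $\chi(u)$ that is $0$ for $u\le r^2/4+\epsilon$ and $1$ for $u\ge b^2/4-\epsilon$, with $\epsilon>0$ small. Extended by zero, $\chi g_P$ is a distribution on the half-space $u<R^2/4$, supported in $[0,\infty)^l$. The distribution
\begin{equation}\label{T}
T=L_P(\chi g_P)
\end{equation}
is supported in $K_b$. Since $E_P$ is supported in $[0,\infty)^l$, convolution with $E_P$ is defined on such distributions in the half-space, and it inverts $L_P$ there. Hence $\chi g_P=E_P*T$ on the half-space, which gives (c).
\end{proof}

The following properties of $E_P*T$ will be used several times.

\begin{lemma}\label{ET}
Let $g=E_P*T$ on $\R^l$, where $T$ is supported in $K_b$.
\begin{enumerate}
\item[(i)] $L_jg=0$ on $\{u_j>b^2/4\}$.
\item[(ii)] If $g=0$ on $\{u_j>b^2/4\}$ for every $j$, then $g$ is supported in $K_b$.
\end{enumerate}
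\end{lemma}

\begin{proof}
The distribution $L_jg$ is obtained from $T$ by convolution in the variables other than $u_j$, which gives (i). In (ii), $g$ has compact support in $[0,\infty)^l$. So $g=E^-*L_Pg=E^-*T$, where $E^-$ is the fundamental solution of $L_P$ supported in $(-\infty,0]^l$. Hence $u\le b^2/4$ on $\supp g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
Here $l\ge2$. Let $f\in Z_A(r,R)$ be real analytic. Then $g_P$ is real analytic on the convex set $\Sigma_+=\Sigma(r,R)\cap(0,\infty)^l$. By Theorem \ref{tw}(c) and Lemma \ref{ET}(i), $L_1g_P$ vanishes on a nonempty open subset of $\Sigma_+$, and so on all of $\Sigma_+$. Let $k=p_1+q_1$ be the order of $L_1$. If $k=0$, this says that $g_P=0$.

If $k\ge1$, fix positive $u_2,\dots,u_l$ whose sum lies in $(r^2/4,R^2/4)$. On the unit sphere of $V_1$, $P_1$ is orthogonal to the polynomials of degree less than $k$. So Taylor's formula for $f$ gives
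\[g_P=O(\rho_1^{d_1-2+2k})=O(u_1^{k-1/2})\qquad(u_1\to0^+).\]
A nonzero solution of $L_1\gamma=0$ vanishes to order at most $k-1$ at any point. Hence $g_P=0$ on an open subset of $\Sigma_+$, and so everywhere. As $P$ is arbitrary, $f=0$.

Finally, for any $f\in Z_A(r,R)$, (\ref{sys}) shows that all the moments of $f$ are exponential polynomials in $u$. So its spherical harmonic coefficients are real analytic in $\rho$. If only finitely many are nonzero, then $f$ is real analytic.
\end{proof}

\section{Proofs of the support theorems and concluding remarks}

Helgason's theorem \cite{H} says that a continuous, rapidly decreasing function on $\R^d$ is supported in a ball if its means over all spheres enclosing the ball vanish. For the twisted means on $\C^n$, Narayanan and Thangavelu \cite{NT} proved the analogue when $e^{|z|^2/4}f$ is a Schwartz function. The smoothness was removed in \cite[Theorem 1.2]{RS}, and weighted means were treated in \cite{S}. Helgason's theorem and \cite[Theorem 1.2]{RS} are cases of Theorem \ref{s1} with $l=1$. For M\'etivier groups, the support theorem in \cite[Section 3.2]{DGS} concerns smooth functions $\tilde a(|z|)P(z)$ that decay in all directions at the Gaussian rate of the largest $\lambda_j$.

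We first record some examples. Let $r>0$. Take smooth functions $\chi_0,\chi_1$ on $[0,\infty)$ such that $\chi_1=0$ near $0$, $\chi_1=1$ on $[r/2,\infty)$ and $\chi_0=1-\chi_1$. Fix $j$ and a nonzero harmonic $P_j$ on $V_j$ of degree $k\ge1$. If $\lambda_j>0$, we require $P_j\in H_{p_j,q_j}$ with $q_j\ge1$. Put
\begin{equation}\label{ex}
f(x)=\frac{P_j(x_j)\,e^{-\lambda_j|x_j|^2/4}}{|x_j|^{d_j-2+2k}}\;\chi_1(|x_j|)\,\chi_0(|x-x_j|).
\end{equation}
The only product harmonics with $g_P\ne0$ depend on $x_j$ alone and have the same type as $P_j$. For these, $g_P$ is $e^{-\lambda_ju_j}\chi_1(\rho_j)$ times a function of the other variables, supported where their sum is at most $r^2/16$. Since $\partial_j+\lambda_j$ divides $L_P$, the distribution $L_Pg_P$ is supported in $u\le r^2/8$. By Theorem \ref{tw}, $f\in Z_A(r,\infty)$.

\begin{proof}[Proof of Theorem \ref{s1}]
If $f$ vanishes for $|x|>r$, the means vanish. Conversely, let $f\in Z_A(r,\infty)$. Fix $P$ and $b\in(r,a)$, and let $g=E_P*T$ be as in Theorem \ref{tw}(c). Write $\bu=(u_1,\bu')$ and $u'=u_2+\dots+u_l$.

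Let $\psi(\bu')$ be a test function supported in $u'<a^2/4$, and put
\[\gamma(u_1)=\int g(u_1,\bu')\psi(\bu')\,d\bu',\qquad u_1>b^2/4.\]
(If $l=1$, take $\gamma=g$.) By Lemma \ref{ET}(i), $L_1\gamma=0$, so $\gamma$ is a sum of polynomial multiples of $e^{\pm\lambda_1u_1}$. By hypothesis $\gamma=o(e^{-\lambda_1u_1})$ at infinity. Hence $\gamma=0$, and $g=0$ on $\{u_1>b^2/4,\ u'<a^2/4\}$.

The distribution $L_2\cdots L_l\,g$ is the convolution of $T$ with $E_1$ in the first variable, so it is supported in $u'\le b^2/4$. It therefore vanishes on the whole half-space $u_1>b^2/4$. Convolving with $E_2\otimes\dots\otimes E_l$ in $\bu'$, we find that $g$ vanishes on this half-space. The same argument applies to each index. By Lemma \ref{ET}(ii), $g_P=0$ for $u>b^2/4$. Since $P$ and $b$ are arbitrary, $f=0$ for $|x|>r$.

For the last assertion, take (\ref{ex}) with $k$ large, which is possible when $d_j\ge2$. This function has compact support in the tubes with index different from $j$. It satisfies the bound in the $j$th tube for $N\le k+d_j-2$, and it does not vanish for $|x|>r$.
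\end{proof}

A two-sided support theorem on $\C$ was proved in \cite{NT} under a growth condition, and in \cite[Theorem 1.3]{RS} without one. Theorem \ref{s2} determines the twisted means, in every dimension, for which no such condition is needed.

\begin{proof}[Proof of Theorem \ref{s2}]
Replacing $A$ by $-A$ interchanges $p_j$ and $q_j$ in $L_j$. Denote the resulting operators and fundamental solutions by $\check L_j$, $\check L_P$ and $\check E_P$.

Suppose $A$ is invertible with simple eigenvalues. Then $\lambda_j>0$ and $d_j=2$ for all $j$. Hence $p_jq_j=0$ for every nonzero product harmonic, and $L_j$, $\check L_j$ are coprime polynomials in $\partial_j$. Let $f$ belong to both spaces, and fix $P$ and $b\in(r,R)$. Define $T$ by (\ref{T}), and put $\check T=\check L_P(\chi g_P)$. Both are supported in $K_b$, and $\check L_PT=L_P\check T$ on $\R^l$. Convolving with $E_P*\check E_P$ gives
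\[g:=E_P*T=\check E_P*\check T .\]
By Lemma \ref{ET}(i), $L_jg=\check L_jg=0$ on $\{u_j>b^2/4\}$, so $g=0$ there. By Lemma \ref{ET}(ii), $g_P=0$ on $\Sigma(b,R)$. Hence $f=0$.

Otherwise, some $j$ has either $\lambda_j=0$, or $\lambda_j>0$ and $d_j\ge4$. In (\ref{ex}) take $P_j$ linear in the first case, and $P_j=z_1\bar z_2$ in the second. Then $L_P=\check L_P$ whenever $g_P\neq0$, so $f$ is a nonzero element of both spaces.
\end{proof}

For the last theorem we need two classical facts; see \cite{K}. First, if $w\in L^2(\R)$ is nonzero and its Fourier transform vanishes on a half-line, then $\int\log|w(s)|\,(1+s^2)^{-1}ds>-\infty$. Second, if $\vartheta\ge0$ and $\int\vartheta(s)(1+s^2)^{-1}ds<\infty$, there is a holomorphic function $h_0$ on the upper half-plane such that $-\log|h_0|$ is the Poisson integral of $\vartheta$.

\begin{proof}[Proof of Theorem \ref{s3}]
Only the sufficiency needs proof, so let $F\in Z_G(r,\infty)$. Fix a unit vector $e\in\R^m$. Let $Q$ be one of the polynomials (\ref{span}) for the matrix $A=A(e)$, and let $k=\deg Q$. Put
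\[\widehat M(u,\tau)=\int M_Q(u,t)\,e^{i\tau e\cdot t}dt,\qquad u>r^2/4,\ \tau\in\R .\]
By (\ref{dec}), $\widehat M$ decreases rapidly in $u$. Test condition (c) of Theorem \ref{main} in $u$, and take the Fourier transform in $t$. At the frequency $\tau e$, the operator $D$ becomes $\partial_u+i\tau A$. So, as in the proof of Theorem \ref{tw}, $\widehat M(\cdot,\tau)$ is annihilated by a product of $k$ factors $\partial_u\pm\tau\lambda_j$. For $\tau>0$ only the decreasing exponentials can occur in it. Hence
\begin{equation}\label{W}
W(\partial_u,\tau)\,\widehat M(\cdot,\tau)=0,\qquad W(\partial_u,\tau)=\prod_{\lambda_j>0}(\partial_u+\tau\lambda_j)^k,
\end{equation}
for $\tau>0$.

We claim that (\ref{W}) holds for all real $\tau$. Test its left side against $\phi\in C_c^\infty(r^2/4,\infty)$, and call the result $\Phi(\tau)$. Since $|t|\ge|e\cdot t|$, (\ref{dec}) shows that $\Phi$ is a finite sum $\sum\tau^\nu\hat w_\nu(\tau)$ with $\int|w_\nu(s)|e^{\theta(|s|)}ds<\infty$. For $\psi\in C_c^\infty(-1,1)$, it follows that $\hat\psi\,\Phi=\hat w$, where $w$ is bounded and integrable, and
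\[|w(s)|\le Ce^{-\theta(|s|-1)}\qquad(|s|\ge1).\]
Thus $\int\log|w|\,(1+s^2)^{-1}ds=-\infty$, while $\hat w=0$ for $\tau>0$. So $w=0$. As $\psi$ and $\phi$ are arbitrary, the claim follows.

For $\tau<0$, equation (\ref{W}) has no nonzero solution that tends to zero at infinity. So $\widehat M(\cdot,\tau)=0$ for $\tau<0$, and by linearity this holds for every polynomial $Q$. Since $e$ is arbitrary, all the moments of $F$ vanish. Hence $F=0$ for $|x|>r$.

Now suppose $\int_1^\infty\theta(s)s^{-2}ds<\infty$, and take $h_0$ as above with $\vartheta(s)=2\theta(|s|)$. At least half of the mass of the Poisson kernel at $t+iu$ lies in $\{|s|\ge|t|\}$. Therefore $|h_0(t+iu)|\le e^{-\theta(|t|)}$. With $\zeta=t+i|z|^2/4$, put
\[F(z,t)=\chi_1(|z|)\,\frac{z_1}{|z|^{2n}}\,\frac{e^{i\zeta}h_0(\zeta)}{(\zeta+i)^2}.\]
This function satisfies (\ref{dec}), and it lies in $Z_{\Hn}(r,\infty)$ by Theorem \ref{heis}. It does not vanish for $|z|>r$.
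\end{proof}

We close with three remarks on the system (c) of Theorem \ref{main}.

\medskip
\noindent{\bf 1. $H$-type groups.} Here the system splits according to the degree of the spherical harmonics. Let $M_k^0$ be the trace-free part of $M_k$, which depends only on the harmonics of degree $k$ in $F$. Then
\[F\in Z_G(r,R)\quad\text{if and only if}\quad D^{\otimes k}M_k^0=0\ \text{ for all }k.\]
Indeed, $D^TD=CI$ with $C=\partial_u^2+\Delta_t$, so $D^{\otimes k}$ commutes with taking the trace-free part. The equations (\ref{scal}) for $Q=|y|^{2a}P$, with $P$ running over the harmonics of degree $k$, therefore say that $C^aD^{\otimes k}(u^aM_k^0)=0$. Now apply Lemma \ref{div}(ii), with $c_\nu$ equal to $A(\partial_t)$ acting on the $\nu$th index.

\medskip
\noindent{\bf 2. M\'etivier groups.} Multiplying (c) by the tensor power of the adjugate of $D$ gives $(\det D)^kM_k=0$. On a M\'etivier group, $\det(\sigma I-A(\eta))\ne0$ for all real $(\sigma,\eta)\ne0$, so $\det D$ is elliptic. Thus all moments of a function in $Z_G(r,R)$ are real analytic. Consequently, such a function is identically zero if it vanishes near a single sphere $\{|x|=s\}\times\{t_0\}$ with $r<s<R$.

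\medskip
\noindent{\bf 3. General groups.} Suppose $x\mapsto F(x,\cdot)$ is continuous with values in $L^1(\R^m)$. Then $F\in Z_G(r,R)$ if and only if $\int F(\cdot,t)e^{i\eta\cdot t}dt\in Z_{A(\eta)}(r,R)$ for every $\eta$, and Theorem \ref{tw} describes these spaces explicitly. Without integrability in $t$, Theorem \ref{main} is still a necessary and sufficient condition. In that generality, however, we have written its solutions in closed form only on $\Hn$.

\end{document}
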